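\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\newcommand{\case}[1]{\smallskip\noindent\textit{#1.}}

\begin{document}

\title{The sparsest spectrally arbitrary complex zero patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \textit{zero pattern} is a square array of stars and zeros. It is \textit{spectrally arbitrary} over $\mathbb{C}$ if every spectrum can be obtained by putting nonzero complex numbers in place of the stars. We prove that, for every $n\geq3$, the least number of stars in such a pattern of order $n$ is exactly $\lceil(7n+3)/4\rceil$.
\end{abstract}

\maketitle

How sparse can a matrix be if the positions of its zeros say nothing about its eigenvalues? Spectrally arbitrary patterns were introduced in~\cite{DJOD}, and their complex version was studied in~\cite{McY}. An \textit{irreducible} spectrally arbitrary pattern of order $n$ has at least $2n-1$ stars (see~\cite{BMOD} for $\mathbb{R}$ and~\cite{Sh2} for any field), and the $2n$ \textit{conjecture} of~\cite{BMOD} predicted that $2n$ are needed over $\mathbb{R}$. Shitov~\cite{Sh1} refuted the complex analogue with a reducible pattern of order $708$ which has $1415$ stars. Deaett and Garnett~\cite{DG} found a smaller example of this kind, and they examined the irreducible patterns of order at most seven by computer.

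In this paper we solve the complex problem for all orders. Let $k(n)$ be the least number of stars in an $n\times n$ zero pattern, reducible or not, that is spectrally arbitrary over $\mathbb{C}$.

\medskip
\noindent\textbf{Theorem.} \textit{For every $n\geq3$, we have $k(n)=\lceil(7n+3)/4\rceil$.}
\medskip

In particular, the smallest counterexample over $\mathbb{C}$ has order seven, and $k(708)=1240$. The idea of using a diagonal block that realizes a part of every large spectrum is taken from~\cite{Sh1}, and we claim no novelty for the blocks themselves. To get the exact value, we need a sharp form of this idea and an analysis of all competing blocks of order at most six. No computer is needed for either.

We start with the upper bound. A pattern \textit{allows} the characteristic polynomials of the matrices that have this pattern, and we write such a polynomial as $\chi=t^m+c_1t^{m-1}+\ldots+c_m$. Let $S$ be the pattern of the matrix
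\begin{equation}\label{S}
\begin{pmatrix}0&1&0&0\\-x&0&1&0\\0&0&a&1\\-y&0&0&b\end{pmatrix},\qquad \chi=(t^2+x)(t-a)(t-b)+y,\qquad abxy\neq0.
\end{equation}
Every matrix with pattern $S$ is diagonally similar to one of these. We call a quadruple of numbers \textit{good} if it is the spectrum of such a matrix. Two members of a family are \textit{opposite} if their sum is zero.

\medskip
\noindent\textbf{(I)} \textit{A quadruple is good if and only if either $c_1=c_3=0$, or $c_1c_3(c_1c_2-c_3)\neq0$ and no two members are opposite.}
\medskip

Indeed, we have $c_1=-a-b$, $c_2=ab+x$, $c_3=c_1x$ and $c_4=abx+y$. If $c_1=0$, we need $c_3=0$, and then almost every $x$ works. Otherwise $x=c_3/c_1$ and $ab=c_2-x$, and $y$ vanishes exactly when $\chi$ has an even quadratic divisor.

\medskip
\noindent\textbf{(II)} \textit{Every family of seven complex numbers contains a good quadruple.}
\medskip

Assume the contrary. By (I), there are no two disjoint opposite pairs. So the opposite pairs either form a triangle of three zeros or have a common member, which we delete. (If there are no such pairs, we delete any member.) If a zero remains, then so do four nonzero members with no opposite pair. For any three of them, the quadruple $0,\alpha,\beta,\gamma$ has $c_3\neq0$ and $c_3-c_1c_2=(\alpha+\beta)(\alpha+\gamma)(\beta+\gamma)\neq0$, so $\alpha+\beta+\gamma=0$. This forces all four members to vanish, a contradiction.

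We are left with six nonzero numbers with no opposite pair. Any four of them have (A) zero sum, or (B) zero sum of reciprocals, or (C) $c_1c_2=c_3$. Given a triple $\alpha,\beta,\gamma$ with sum $s$, each of (A) and (B) holds for at most one value of the fourth number $\delta$, while (C) reads
\begin{equation}\label{C}
s\delta^2+s^2\delta+(\alpha+\beta)(\alpha+\gamma)(\beta+\gamma)=0.
\end{equation}
This equation has at most two roots, and their sum is $-s$. We may scale the family. Note that a quadruple $1,1,r,r$ can occur in it only if $r^2+3r+1=0$, in which case it satisfies (C).

Suppose that there are five distinct values, with sum $s$ and sum of cubes $p$. Condition (C) says that the cube of the sum equals the sum of the cubes. For the quadruple that omits $\beta$, this means $3s\beta^2-3s^2\beta+s^3-p=0$. This holds for at least three values of $\beta$, and hence for all five. We name the values $\alpha,\beta_1,\ldots,\beta_4$ so that the sixth number $\gamma$ differs from every $\beta_j$. One of the quadruples $\alpha,\beta_1,\beta_j,\gamma$ with $j=2,3,4$ satisfies (C), say the first. Then \eqref{C} for $\alpha,\beta_1,\beta_2$ has the three roots $\gamma,\beta_3,\beta_4$, which is impossible.

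Suppose that $1$ occurs three times. Each of the other three numbers is a root of $(r+3)(3r+1)(3r^2+9r+8)$. This polynomial is coprime to $r^2+3r+1$, so they are distinct, and they include a real $\beta$ and a non-real $\gamma$. Then $1,1,\beta,\gamma$ satisfies (C), and \eqref{C} gives $-2-\beta=\gamma+\overline{\gamma}=-3$. But $\beta=1$ is not among the roots.

In the remaining case, the family is $1,1,r,r,\beta,\gamma$ with $r^2+3r+1=0$ and $\beta,\gamma\notin\{1,r\}$. Using $(r+2)(2r+1)=-r$, we see from the triples $1,1,r$ and $1,r,r$ that $\beta$ and $\gamma$ lie in both $\{\pm(r+2),-2-2r\}$ and $\{\pm(2r+1),-2-2r\}$. So $\beta=\gamma=-2-2r$. The quadruple $1,1,\beta,\beta$ now gives $\beta=-3-r$, whence $r=1$. This contradiction proves (II).

For $r\geq2$, let $T_r$ be the $r\times r$ pattern whose $2r$ stars fill the first column, the superdiagonal and the position $(r,r)$. This familiar pattern allows
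$$(t-b)(t^{r-1}+x_1t^{r-2}+\ldots+x_{r-1})+x_r$$
for all nonzero $b,x_1,\ldots,x_r$. If we divide a given monic polynomial by $t-b$, the resulting $x_i$ are monic polynomials in $b$, so $T_r$ is spectrally arbitrary. Now let $q=\lfloor(n-3)/4\rfloor$. By (II), we can remove $q$ good quadruples in turn from any family of $n$ numbers. So $\operatorname{diag}(S,\ldots,S,T_{n-4q})$ is spectrally arbitrary, and it has $2n-q=\lceil(7n+3)/4\rceil$ stars.

\medskip

We pass to the lower bound. Consider an irreducible diagonal block, of order $m$, in the block triangular form of a spectrally arbitrary pattern. It allows $t^m$. It also allows a Zariski dense set of polynomials, since otherwise we could choose $n$ numbers no $m$ of which form its spectrum. In particular, $m\geq2$. As in~\cite{BMOD}, a diagonal similarity turns $m-1$ entries into ones, so the block has at least $2m-1$ stars. We call an irreducible pattern \textit{tight} if it has exactly $2m-1$ stars and allows both $t^m$ and a dense set. The main step is the following statement, in which $f_1=t^m+t^{m-1}$.

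\medskip
\noindent\textbf{(III)} \textit{A tight pattern has order $m\geq4$. If $m=4$, it allows only polynomials of the form~\eqref{S}. If $m=5$, it does not allow $f_1$. If $m=6$, it fails to allow at least one of $f_1$ and}
$$f_2=t^6+t^5+t^4,\qquad f_3=t^6+t^3,$$
$$f_4=(t+1)^5(t-1),\qquad f_5=(t+1)^4(t-1)(t-1/3).$$

Let us deduce the theorem. A spectrally arbitrary pattern with $q$ tight blocks has at least $2n-q$ stars, so we need to rule out $n-4q\leq2$. In that case, apart from tight blocks of order four, the pattern has either at most two tight blocks of order five, or one block of order two, or one tight block of order six.

Extend the roots of $f_1,f_2,f_3$ to spectra of size $n$ by changing the multiplicity of $0$, and those of $f_4,f_5$ by changing the multiplicity of $-1$. By (I), the only good quadruple is $0,0,0,0$ in the first three spectra and $-1,-1,-1,-1$ in the last two. So the first possibility fails on the spectrum coming from $f_1$, and the second fails on the one coming from $f_3$. In the third, the block of order six would allow all five polynomials. Thus the theorem follows from (III).

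To prove (III), we view a tight pattern as a strongly connected digraph $\Gamma$ whose arcs are the off-diagonal stars. The nonzero diagonal entries $a,b,d,\ldots$ are called \textit{loops}, and a vertex without a loop is \textit{plain}. We put $U=t-a$, $V=t-b$, $W=t-d$, and we denote the vertices of $a,b$ by $u,v$. For a set $X$ of vertices, the \textit{product} $D_X$ is the product of the diagonal entries of $tI-A$ over $X$, where $A$ is our matrix. The product over all vertices is $D$. A product is \textit{pure} if $X$ has no plain vertex, and then $\sigma(D_X)$ denotes the sum of the reciprocals of its roots.

The \textit{weight} $x_C$ of a cycle $C$ of $\Gamma$ is minus the product of its entries, and the \textit{polynomial of} $C$ is $D_C+x_C$. The expansion of the determinant gives
\begin{equation}\label{chi}
\chi=\sum x_{C_1}\cdots x_{C_j}D_X,
\end{equation}
where $C_1,\ldots,C_j$ run over the families of disjoint cycles, and $X$ is the set of uncovered vertices. Below, the letters $x,y,z,w$, with any indices or primes, stand for nonzero numbers.

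For $m=5,6$, we assume that the polynomials listed in (III) are all allowed, and we seek a contradiction. The words \textit{at $f$} refer to a matrix with $\chi=f$. At $t^m$ we may scale the matrix, and if there are just two loops we always take $U=t-1$, $V=t+1$. Whatever we learn in this way about the vertices in a product is a fact about the pattern, and so it can be used at any other $f$. We shall use five remarks repeatedly.

\smallskip
(R1) No $c_i$ is identically zero or a single monomial in the entries. In particular, $\chi(0)$ has at least two terms. If $f_1$ is allowed, no $c_i$ with $i\geq2$ has the form $c_1x$.

(R2) By density, $\chi$ cannot be written with fewer than $m$ parameters. So, in a formula with exactly $m$ parameters, a sum $x_1Q_1+x_2Q_2$ involves distinct products. Also, if a cycle has no plain vertex, then one of its loops occurs outside its polynomial.

(R3) At $f_1$, there are no $\zeta,\eta$ such that $c_2=ab+\zeta$ and $t^2\mid tU+\zeta+\eta U$, since these give $\zeta=a^2$ and $c_2=-ac_1$. In particular, $f_1\neq t^{m-5}\big((tU+\zeta)(t^2V+y)+wU\big)$.

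(R4) We have $f_1\neq(t^2+\beta t+z)(t^4+\alpha t^3+xt+y)+w$, because $c_2=c_4=0$ implies $\beta\neq0$ and $c_5=-x\beta c_1$.

(R5) If $H$ has degree one or two and $H(0)\neq0$, then $t^jH$ is not congruent to a monomial modulo $t^3+z$.
\smallskip

By (R1), there are at least two loops. If $\rho$ is the number of plain vertices, then $\Gamma$ has $m+\rho-1$ arcs. For $\rho=1$ it would be a single cycle, contrary to (R1). So $2\leq\rho\leq m-2$, which shows that $m\geq4$.

We sort the digraphs by a standard reduction (compare~\cite{LL}). As long as there are several vertices and one of them has a single incoming or a single outgoing arc, we delete it and join each of its incoming arcs to each of its outgoing arcs. We keep the parallel and the closed arcs that arise. Each step removes one vertex and one arc, and it preserves the cycles and their disjointness. We call the result the \textit{skeleton} and its vertices \textit{nodes}. Its arcs stand for paths of $\Gamma$. Parallel paths have different vertex sets, because every cycle contains a node.

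A skeleton with $\nu$ nodes has $\nu+\rho-1$ arcs, and all its in-degrees and out-degrees are at least two, so $\nu\leq\rho-1$. If $\nu=1$, then
\begin{equation}\label{one}
\chi=D+x_1Q_1+\ldots+x_\rho Q_\rho,
\end{equation}
where the $Q_i$ are distinct products, no vertex occurs in all of them, and $Q_1,Q_2$ can be assumed pure by (R1). Up to renumbering, the adjacency matrices of the other skeletons are $J_1=\sm{1&1\\1&1}$ and $J_2=\sm{0&2\\2&0}$ for $\rho=3$, and for $\rho=4$ they are
$$K_1=\sm{2&1\\1&1},\quad K_2=\sm{1&2\\1&1},\quad K_3=\sm{1&2\\2&0},\quad K_4=\sm{0&3\\2&0},\quad K_5=\sm{1&1&0\\0&1&1\\1&0&1},$$
$$K_6=\sm{1&1&0\\1&0&1\\0&1&1},\quad K_7=\sm{1&1&0\\0&0&2\\1&1&0},\quad K_8=\sm{0&1&1\\1&0&1\\1&1&0},\quad K_9=\sm{0&2&0\\0&0&2\\2&0&0}.$$

A pair of parallel paths contributes a factor $N=xD_X+x'D_Y$ to \eqref{chi}, where $X$ and $Y$ consist of the vertices that lie only on the first and only on the second path. We call $N$ a \textit{fork} with \textit{support} $X\cup Y\neq\varnothing$. By (R1), one of the two products will be pure in every fork that we meet. So, if $t^j\mid N\neq0$ with $j\geq1$, the support has no plain vertex and has size at least $j$. If its size is exactly $j$, then one of $X,Y$ is empty.

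\case{The case $\rho=2$} Here $\chi=t^2Q_0Q_1Q_2+x_1Q_1+x_2Q_2$ with pure $Q_i$ of degrees $q_i$, and we take $q_1\geq q_2$. At $t^m$ and at $f_1$, we have $x_1Q_1+x_2Q_2=t^2H$ and $Q_0Q_1Q_2=\chi/t^2-H$. Hence $\sigma(Q_1)=\sigma(Q_2)$, $H(0)\neq0$ and $q_1\geq2$. For $m=4$, this gives~\eqref{S}.

Let $m=5$ and work at $t^5$. If $q_1=3$, then $H(0)=0$ because the trace vanishes. If $q_1=2$, then $H$ is constant, and the loops can be scaled to the cube roots of unity. Then $\sigma(Q_1)=-1/d$ for the third loop $d$, whereas $\sigma(Q_2)$ is $0$ or $1/d$.

Let $m=6$. If $q_1=2$, then the loops at $t^6$ can be scaled to the fourth roots of unity, so $|\sigma(Q_1)|\neq1$ and $q_2\neq1$. At $f_1$, we have $\sigma(Q_0)+2\sigma(Q_1)=0$, so both quadratic $Q_i$ are even and $c_1=0$. If $(q_1,q_2)=(3,1)$ and $Q_2=t-1$ at $t^6$, then $H=x_1(t+1)$, and $\sigma(Q_1Q_2)$ is $-1$ instead of $2$. If $(q_1,q_2)=(3,0)$, then $t^6=(t^3+dt^2+y)(t^2W+x_1)+x_2$ gives $d=0$. If $q_1=4$, then $\chi$ is constant modulo $t^2+x_1$, and $f_1$ is not.

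\case{The case $\rho=3$, one node} Let $m=5$. Since $c_2$ can vanish, $Q_3$ is cubic. The coefficient of $t^2$ in $x_3Q_3$ is zero, a monomial or $c_1x_3$, so by (R1) we may take $Q_1=UV$. At $t^5$, the coefficient of $t^2$ shows that $Q_3$ is $t^2U$ or $t^2V$, and that of $t$ shows that $Q_2=1$. Then the coefficient of $t$ is identically $c_1x_1$, contrary to (R1).

Let $m=6$ and $\deg Q_3\leq3$. At $t^6$, we may take $UVW=t^3-1$, and then $\sum x_iQ_i=t^3$. The pure products other than $UVW$ are $1$, $t-\varepsilon$ and $t^2+\varepsilon t+\varepsilon^2$ with $\varepsilon^3=1$. Suppose that $UVW$ occurs, say as $Q_1$. If $Q_2$ or $Q_3$ has a term in $t^2$, then the coefficients of $t^2$ and $t$ show that $Q_2$ is quadratic and $Q_3=tQ_2$, so the three products have a common vertex. Otherwise $c_4=c_1x_1$.

So $UVW$ does not occur, $Q_3$ is cubic, and $x_1Q_1+x_2Q_2=t^3-Q_3$. The seven listed products have distinct values of $\sigma$, so $t^2\nmid Q_3$, and we may take $Q_3=tVW=t(t^2+t+1)$. Divide each of the seven products by its constant term, and subtract the coefficient of $t^2$ from that of $t$. The results are $0$, $-\varepsilon^2$ and $\varepsilon^2-\varepsilon$, and they must agree for $Q_1$ and $Q_2$. Thus $\{Q_1,Q_2\}=\{1,VW\}$, which contradicts (R4).

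Let $m=6$ and $\deg Q_3=4$. At $t^6$, we have $UVW=t^3+yt+z$ with $y=-x_3$, and
$$x_1Q_1+x_2Q_2=y(Q_3-t^4)-zt^3.$$
If $Q_3=t^3W$, the right side is $d^3t^3$. So we may take $Q_1=UVW$, and $Q_2$ is proportional to $yt+z$, which does not vanish at any loop. If $Q_3$ is $tUVW$ or $t^2UV$, the right side has a term in $t^2$. If it has a term in $t^3$ too, then $Q_1=UVW$ and $Q_2$ is quadratic, and again there is a common vertex. Otherwise $Q_3=t^2UV$, and taking $d=1$ we get $UV=t^2+t+1/2$. The values of $\sigma$ on the eight pure products are then
\begin{equation}\label{sig}
0,\quad \pm1,\quad \pm i,\quad -1\pm i,\quad -2.
\end{equation}
They are distinct, so $t^2\nmid x_1Q_1+x_2Q_2$.

\case{The skeleton $J_1$} Here $\chi=P_1P_2E+wQ$, where $P_1,P_2$ are the polynomials of two disjoint cycles. The product $E$ is taken over the vertices off these cycles, and $Q$ over the vertices off the third cycle. They have no common vertex, and $E$ is pure by (R1).

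Suppose that the first cycle has no plain vertex. By (R2), $Q$ contains one or two loops, so $P_2\neq t^3+y$ by (R5). Hence $m=6$ and $P_2=t^3W+y$. At $t^6$ with $d=1$, we have $P_1=t^2+t+\zeta$ and
$$-wQ=(\zeta-1)t^4-\zeta t^3+y(t^2+t+\zeta).$$
This has at least three nonzero roots, a contradiction.

So we may assume that the first cycle has two plain vertices and the second has one. Then $Q$ is pure. Let $m=5$. We have $P_1\neq t^2+z$, since $t^5\equiv z^2t\not\equiv wQ$ modulo $t^2+z$. So $P_1P_2E=(t^2V+y)(tU+z)$. At $t^5$ we find $z=1$ and $Q=U$, which contradicts (R3). For $m=6$, we consider three possibilities at $t^6$.

If $P_1=t^2+z$, then $Q$ is constant modulo $P_1$, and $f_1$ excludes $Q=1$. No two loops are opposite, so $Q=UVW=t^3+zt+z'$. Then $P_2E=tUVW+y$ and $c_2=2z\neq0$.

If $P_1=t^2UV+z$ and $P_2=tW+y$, we take $d=1$. Then $UV=t^2+t+1-y$ and
$$-wQ=(2y-1)t^3+(y-y^2+z)t^2-zt+zy.$$
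For $y=1/2$ we get $\sigma(Q)=2$, contrary to~\eqref{sig}. Otherwise $Q=UVW=t^3-yt+y-1$, so $z=y^2-y$ and $z=y(2y-1)$, whence $y=0$.

If $P_1=t^2U+z$, we take $a=1$. Then $P_2E=G=t^3+t^2+t+\gamma$ and
$$-wQ=(z+\gamma-1)t^3+(z-\gamma)t^2+zt+z\gamma.$$
Either $E=1$ and the loops are the cube roots of unity, or we may take $E=W$, and then $G(d)=0$ and $Q\mid UV$. Since $Q$ has a linear term, it has degree one or two in both cases, and $z=1-\gamma$. If $Q$ is linear, then $\gamma=1/2$ and $Q=t+1/2$. So $E=W$ and $b=d=-1/2$, but $G(-1/2)=1/8$. If $Q=t^2+\alpha t+\alpha\gamma$, then $\alpha(1-2\gamma)=1-\gamma$. For $E=1$, we have $\alpha=\gamma=\varepsilon$, and this equation fails. For $E=W$, we have $\alpha=d$ and $\gamma=-(1+d)/d$. This gives $d^2=1/3$ and $dG(d)=-5/9-2d/3\neq0$.

\case{The skeleton $J_2$} Here $\chi=D+N_1N_2$, where the forks have disjoint supports. At $t^m$ and at $f_1$, the polynomial $N_1N_2$ is nonzero and divisible by $t^3$. So there are three loops, all lying in the supports, and each fork that contains a loop equals $xD_X+x'=xt^{|X|}$. If $|X|=3$, then $c_1=0$ at $f_1$. If $|X|=2$, then two loops are opposite at $t^6$, and the third vanishes.

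\smallskip
It remains to treat $\rho=4$, when $m=6$ and there are two loops. Since $c_2$ can vanish, $\Gamma$ has a $2$-cycle, which excludes $K_9$. We call a cycle \textit{special} if it has length three, or if it has length two and contains exactly one of $u,v$. When $c_1=0$, the coefficient $c_3$ is a sum of nonzero terms, one for each special cycle. As both $t^6$ and $f_3$ are allowed, \textit{there are at least two special cycles}. We also note that $f_5$ has $c_5=0\neq c_6$. From now on we work at $t^6$ unless we say otherwise, so the pure products are $1$, $t\pm1$ and $t^2-1$.

\case{One node} In \eqref{one}, the last two cycles are the special ones, and one of them is a $2$-cycle, say $t^3\mid Q_4$. The argument given above for one node, $\rho=3$ and $m=5$ now applies to the coefficients of $t^2$ and $t$ without change.

\case{The skeletons $K_1$ and $K_5$} Here $\chi=PG+wQ$, where $P$ is the polynomial of a cycle $C$ that meets just one other cycle. If $C$ has two vertices, both plain, then $Q$ is a nonzero constant modulo $P=t^2+z$. So $Q$ is $t^{2j}$ or $t^{2j}UV$, and then $f_3$ is also constant modulo $P$, which is false. This settles $K_5$, in which one of the three disjoint $2$-cycles is plain.

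For $K_1$, we have $|C|\leq3$ and $G=D'+x_1Q_1+x_2Q_2$, where $D'$ is the product over the vertices off $C$ and $Q_1\neq Q_2$. If $C$ is plain, then $Q$ is $1$ or $t^3$ by (R5). So $\chi$ depends only on $z$, $w$ and the three coefficients of $G$, contrary to (R2).

Let $u,v\in C$. Then $G(0)\neq0$ by (R1). If $|C|=2$, we may take $Q=t^jU$ by (R2). It is constant modulo the even polynomial $P$, so $P=t^2$ and $j\geq2$. But then $t^2\mid P$ at $f_1$ too, and $c_1=0$. If $|C|=3$, then $Q$ is pure, $P=t^3-t+z$ and $G=t^3+t-z$. This gives $Q=(t-z)^2$, which is not a product.

Let $P=t^2U+z$. Then $G=t^3+t^2+\alpha t+\beta$ with $(\alpha,\beta)\neq(0,0)$. So $t^2\nmid Q$ and $\deg Q\leq3$, whence $\alpha=1$ and
$$-wQ=(z+\beta-1)t^3+(z-\beta)t^2+zt+z\beta.$$
If $\beta\neq0$, then $Q$ is linear, and we get the impossible value $Q=t+1/2$. If $\beta=0$, then $Q=tV$. So $t\mid G$ at $f_1$, and (R3) applies with $u,v$ interchanged.

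Let $P=tU+z$. Then $G=t^3V+H$, where $H=x_1Q_1+x_2Q_2$ and $Q_1,Q_2$ belong to $\{t^2,tV,t,V,1\}$. If $t\mid Q$, then (R1) lets us take $Q_1=V$, $Q_2=1$, and $H=x_1t$ both at $t^6$ and at $f_1$. At $t^6$ we get $t^2\nmid Q$, then $z=1$, and then $Q=tU$, so (R3) applies. Therefore $Q$ is pure, $H=(1-z)t^2+(1-2z)t+\eta$, and
$$-wQ=(\eta-z^2+3z-1)t^2+(z-2z^2-\eta)t+z\eta.$$
So $\eta$ equals $z^2-3z+1$ or $z-2z^2$. For $Q=U,V,UV$, the number $z$ is a root of
$$z^3-6z^2+5z-1,\qquad z^3-3z+1,\qquad 2z^3+2z^2-4z+1,$$
respectively. These cubics are irreducible over $\mathbb{Q}$, so the three coefficients of $H$ are linearly independent over $\mathbb{Q}$. This is impossible for a combination of two rational polynomials. Hence $Q=1$, and $z$ is $1/3$ or $1$. In the first case $9H=6t^2+3t+1$, which is not a combination of two listed products. In the second case $H=-t-1$, so $\{Q_1,Q_2\}=\{t,1\}$, and (R4) applies.

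\case{The skeleton $K_2$} Here $\chi=P_1P_2E+x_1Q_1+x_2Q_2$, where $P_1,P_2$ are the polynomials of disjoint cycles $C_1,C_2$, and $E$ is the product over the other vertices.

If $t\mid E$, then $Q_1,Q_2$ are pure. So $C_1,C_2$ are special, and we may take $P_1=tU+z$. If $P_2E=t^2(tV+y)$, then $P_1P_2E=t^6+t^2/4$. So we may take $Q_1=UV$, $Q_2=1$, and $c_5=c_1x_1$. If $P_2E=t(t^2V+y)$, then $P_1P_2E=t^6+t^2-t$, so we may take $Q_1=UV$, $Q_2=U$. At $f_1$ we get $x_1Q_1+x_2Q_2=x_1tU$, and (R3) applies.

So $E$ is pure. If one of $C_1,C_2$ is $\{u,v\}$, then the polynomial of the other is $t^4+y$. The remaining two cycles are special, so $t^2\mid Q_1,Q_2$ and $c_5=c_1y$. Otherwise we may assume that $Q_1$ is pure, so $C_1$ or $C_2$ is special. This leaves five possibilities, which we list with their coefficients at $t^6$.
$$\begin{array}{c|c|ccccc}
&P_1P_2E&t^4&t^3&t^2&t&1\\ \hline
1&(t^2+z)(t^2U+y)V&z-1&y&y-z&zy&zy\\
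2&(tU+z)(t^3+y)V&z-1&z+y&0&(z-1)y&zy\\
3&(tU+z)(t^3V+y)&z-1&z&y&-y&zy\\
4&(tUV+z)(t^3+y)&-1&z+y&0&-y&zy\\
5&(t^2U+z)(t^2V+y)&-1&z+y&z-y&0&zy
\end{array}$$

Suppose that $t^2\mid Q_2$. In row 1 we have $Q_1=V$, so $c_6=-bc_5$ identically, which excludes $f_5$. In row 5, $Q_1$ is $1$ or $UV$, so $c_5$ is $0$ or $c_1x_1$. In row 3, $Q_1$ is linear, so $Q_2$ is $t^2U$ or $t^2V$. Then $z=1$ and $Q_1=U$, and (R3) applies. In rows 2 and 4, if $Q_1\neq UV$, then $t^3\mid Q_2$ and $c_4=c_1y$. If $Q_1=UV$, we are in row 2 with $z=1$, so $\deg Q_2\leq3$. Then $\chi\equiv V(y(tU+z)+x_1U)$ modulo $t^2$, and (R3) applies again.

Suppose that $t^2\nmid Q_2$. Then $Q_2$ is $tUV$ or has degree at most two, so we are in one of the first three rows and $z=1$. In rows 1 and 3 we have $Q_2=tUV$, and $Q_1$ is proportional to $(y-1)t^2+2yt+y$ or to $yt^2+(1-y)t+y$. Neither is possible. In row 2, we have $x_1Q_1+x_2Q_2=-(1+y)t^3-y$, so $Q_1$ is linear, and $Q_2$ is linear or $tUV$. In the first case $c_4=c_1y$. In the second, $c_4=c_1(y+x_2)$ and $c_3=y+x_2-bz$, which excludes $f_1$.

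\case{The skeleton $K_3$} Let $C$ be the cycle of the closed arc. Then $\chi=D+N_1N_2E+wQ$, where $Q$ is the product over the vertices off $C$, and $E$ is the product over the vertices that lie on $C$ only. The supports of the forks and the vertex set of $E$ are disjoint and contain no node. By (R1), $E$ is pure. The forks are nonzero since $a\neq b$, and
$$N_1N_2E=t^4-wQ.$$
Let $Q=t^jQ_0$ with $Q_0$ pure. The supports contain at least $j$ loops, so $j\leq2$.

Let $j=2$, so that $E=1$. If the supports are $\{u\}$ and $\{v\}$, then $Q=t^2UV$. Otherwise we may take $N_1=xUV+x'$ and $N_2=yt^k+y'$. Then $N_2$ is proportional to $t^2-wQ_0$, so $k=2$ and $Q_0$ is $1$ or $UV$. In neither case is there a special cycle.

If $j\leq1$, then $N_1N_2E$ has degree four. So both forks have the form $xD_X+x'$, and the supports and $E$ together cover the four vertices that are not nodes. Let $j=1$. We may take $N_1=xU+x'=xt$, and $N_2E$ is proportional to $t^3+y$, $t^2V+y$ or $(t^2+y)V$. Comparing with $t^3-wQ_0$, we get the first form with $Q_0=1$ or the second with $Q_0=UV$. In the first case $c_4=0$ identically. In the second, $N_1=xt$ at $f_1$ too, and $c_4=c_1w$ there.

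Let $j=0$. We may assume that $v$ is the node off $C$, so $Q$ is $V$ or $UV$. Up to a scalar, $N_1N_2E$ is either $t^2+y$ times one of $t^2+z$, $tU+z$, $(t+z)U$, or $t+z$ times one of $t^3+y$, $t^2U+y$. It has no term in $t^3$, which leaves
$$(t^2+y)(t^2+z),\qquad (t^2+y)(t^2-1),\qquad t^4-t^2+yt+y.$$
The last is not of the form $t^4-wQ$. The first two require $Q=UV$, but $u$ lies on $C$ in these cases, being a node or the vertex of $E$.

\case{The skeleton $K_4$} Since there is a $2$-cycle, we have
$$\chi=D+(xD_X+x')(yD_Y+y_1Q_1+y_2Q_2).$$
Here $X,Y$ partition the four vertices that are not nodes, $|X|\geq1$, $|Y|\geq2$, and $Q_1,Q_2$ are products over distinct proper subsets of $Y$. Both factors divide $t^4$. So $X$ has no plain vertex, and $Y$ has at least two plain vertices and at most one loop. Hence $t^2\mid y_1Q_1+y_2Q_2$. But $Q_1,Q_2$ are pure by (R1), so one is constant and the other is linear.

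\case{The skeleton $K_6$} There are four cycles $C_1,\ldots,C_4$, and only consecutive ones meet. So
$$\chi=MLR+xQ_1R+yQ_2L,$$
where $M,Q_1,Q_2$ are the products over $C_2\cap C_3$, $C_1\setminus C_2$, $C_4\setminus C_3$. The factor $R$ is the polynomial of $C_4$ times the product $E$ over the vertices that lie on $C_3$ only, and $L$ is defined symmetrically. We may assume that $\deg L=2$. Note that $xQ_1R\equiv t^6$ modulo $L$, and $yQ_2L\equiv t^6$ modulo $R$.

If $C_1=\{u,v\}$, then $L$ is even, and we may take $Q_1=U$ by (R2). Also $R$ is $t^2+w$, $t(t^2+w)$ or $t^3+w$. The first congruence gives $L(0)\neq0$ and $R=t^3+w$, and the second contradicts (R5). So $C_1\neq\{u,v\}$. Then $E$ is pure by (R1), and $C_4\neq\{u,v\}$ by symmetry. Thus $L(0),R(0)$ are single terms, and at least two of $M,Q_1,Q_2$ are pure.

Let $\deg R=2$. If $C_1,C_4$ are both plain, then $C_2,C_3$ are special, so $Q_1=Q_2=t$. If only one of them is plain, say $C_1$, then $M$ is not pure, so $Q_1=1$ and the first congruence fails. Hence $L=tU+z$, $R=tV+w$ and $M=t^2$. We get $z+w=1$ and
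$$xQ_1R+yQ_2L=(w-z)t^3-zwt^2.$$
If $(Q_1,Q_2)=(U,V)$, the left side has no term in $t^2$. For $(1,1)$, the last two coefficients give $x=y=0$. For $(U,1)$, we get $x=w-z$ and $y=-zw=-xz$, so $z=0$. The case $(1,V)$ is symmetric.

Let $\deg R=3$. By (R5), $R$ involves a loop. If it involves both, then $M=t$, $L=t^2+z$ and $Q_1=1$, and the first congruence gives $R=t^3+zt+w$. Now $c_2=0$ forces $Q_2=UV$, so $R=tUV+w$, $z=-1$ and $y=2$. This gives $c_4=-3$. So we may assume that $R$ is $t^2V+w$ or $(t^2+w)V$.

If $M=U$, then $R$ is a nonzero monomial modulo $L=t^2+z$, so $R=t^3+L$. The second congruence gives $yQ_2=t^2+z$, which is impossible as $u\notin C_4$. So $M=t$, $L=tU+z$, and $Q_1,Q_2$ are pure. For $R=(t^2+w)V$ we have $Q_2=1$, and the second congruence fails modulo $t^2+w$. For $R=t^2V+w$, we have
$$xQ_1R+yQ_2L=(1-z)t^4-(z+w)t^3+wt^2-zwt.$$
If $Q_1=1$, then $z=1$, and the coefficients of $t,t^2$ give $Q_2=1$, $y=w$, $x=0$. If $Q_1=U$, then $x=1-z$ and $yQ_2L=-(z+w)t^3+(w+x)t^2-wt+xw$. For $Q_2=1$ this gives $y=w=w+x$. For $Q_2=V$ it gives $w=z-1$, $y=-1$ and $z+w=1$. In both cases $x=0$.

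\case{The skeleton $K_7$} Let $C$ be the cycle of the closed arc and $P$ its polynomial. There are two routes from the third node to the second, a direct one and a detour through the first node. We have
$$\chi=D'P+FN,\qquad F=PE+yQ,$$
where $N$ is a fork and $D'$ is the product over the vertices off $C$. The product $E$ is taken over the vertices of the detour that lie neither on $C$ nor on the direct route. The product $Q$ is taken over the vertices of $C$ and of the direct route that are off the detour. Counting the vertices gives
$$|C|+|\operatorname{supp}N|+\deg E+s\leq4,$$
where $s$ is the number of vertices of $Q$ off $C$. Since $t\mid D'$, the value $F(0)$ is not identically zero.

If $C=\{u,v\}$, then $t^4\mid FN$ and $N(0)\neq0$, so $F=0$. Then $Q$ is quadratic and has a factor $U$ or $V$, which does not divide $PE$. So $C\neq\{u,v\}$, and $t$ can divide $F$ only if $E$ and $Q$ are pure. Five forms of $P$ remain. In the first three, $E=1$, $s=0$ and $N$ has degree one.

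If $P=tUV+z$, then $N(0)\neq0$, so $F=t^3$ both at $t^6$ and at $f_1$. The former shows that $Q$ is linear, and then the latter gives $c_1=0$.

If $P=t^2U+z$, then $FN=t^2(t^2-zt-z)$, so $t\mid F$ and $Q$ is $U$ or $1$. In the first case $F=t(t^2-t+z)$, which is not a divisor. In the second, $\chi\equiv(z+y)N$ modulo $t^2$ identically, which excludes $f_5$.

If $P=t^3+z$, then $FN=t(t^3-zt^2+z)$, which forces $Q=t^2$. At $f_1$ we get $t\mid N$ and $c_4=c_1z$.

If $P=tU+z$, then $t^3\mid FN$ and $t^2\nmid N$, both at $t^6$ and at $f_1$. So $t^2\mid F$, and $E,Q$ are pure. If $v$ is not in the support, then $t^3\mid F$. Since $F\neq0$ at $t^6$, we have $E=V$ and $\deg Q\leq1$, and the coefficient of $t^2$ in $F$ gives $c_1=0$ at $f_1$. If $v$ is in the support, then $E=1$, $Q=U$ and $t\mid N$. So the support is $\{v\}$, and (R3) applies.

If $P=t^2+z$, then $FN=t^2((1-z)t^2+z)$. We claim that $F=P+y$. If $t\nmid F$, then $N=xUV+x'$, so $E=1$, $Q\in\{1,t\}$ and $F$ is even, as required. If $t\mid F$, the other possibilities are $P+yV$ and $PV+y$, up to symmetry. For these $t^2\nmid F$ and $N$ is linear, so $F$ would be odd, which it is not. This proves the claim, and $N$ is even at $t^6$. If one of its products were quadratic, there would be no special cycle. So we have identically
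$$\chi=t^2UV(t^2+z)+(t^2+z+y)(\lambda t+\mu).$$
At $f_4=t^6+4t^5+5t^4-5t^2-4t-1$, this gives $ab=5-z$, $\lambda=-4z$, $\mu=-z$, $z(z+y)=1$ and $z^2-4z-5=0$. If $z=5$, then $ab=0$, and if $z=-1$, then $y=0$.

\case{The skeleton $K_8$} There are five cycles $C_{12},C_{13},C_{23},C_{123},C_{132}$, and any two of them meet. Their weights satisfy $x_{12}x_{13}x_{23}=-x_{123}x_{132}$. Two of the six paths can share an inner vertex only if they start or end at the same node, and then this vertex lies on the same cycles as that node. Let $M_i$ be the product over the node $i$ and all such vertices, and let $E_{ij}$ be the product over the remaining inner vertices of the path from $i$ to $j$.

Suppose that all the $E_{ij}$ are pure, and let $C_{12}$ be a $2$-cycle. Then $t^2\mid M_3$. There is a special cycle other than $C_{12}$, so $M_3=t^2$ and $M_1=M_2=t$. Now $C_{13}$ and $C_{23}$ must both be special, which leaves no room for $u,v$.

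So we may assume that $t\mid E_{12}$. By (R1), both $C_{12}$ and $C_{123}$ contain all the plain vertices. Up to transposition and renaming, $C_{13}$ is a $2$-cycle and $M_3=U$. If $t^2\mid E_{12}$, then $t^2\mid x_{12}UE_{23}+x_{123}E_{21}$ at $t^6$ and at $f_1$. The former gives $E_{23}=V$, and the latter gives $c_1=0$. So $E_{12}$ has one plain vertex, and $t^2\mid M_2$. The special cycles are then $C_{13}$ and $C_{23}$, whence $M_1=t$, $M_2=t^2$ and $E_{12}E_{21}=tV$. If $E_{21}=V$, then $c_4=-bx_{23}$. Otherwise
$$\chi=tV(t^3U+x_{13}t^2+x_{23}t+x_{132})+x_{12}U+x_{123}.$$
At $f_2$, the weights $x_{23},x_{132},x_{12},x_{123}$ equal $x_{13}$ times $b,b^2,b^3,ab^3$, respectively. The relation between the weights becomes $x_{13}=-ab$, that is, $c_2=0$. This contradiction completes the proof of (III) and of the theorem.

\medskip

We end with a comment on other fields. Statements (I)--(III) concern finitely many patterns and are first-order, so they hold over every algebraically closed field whose characteristic is zero or sufficiently large. The theorem therefore holds over these fields, for all $n\geq3$ at once. Some restriction is needed: in characteristic five, $(t+1)^4$ is not of the form~\eqref{S}, so no tight block of order four can occur and at least $9n/5$ stars are required. The pattern $S$ does not allow $(t+1)^4$ over $\mathbb{R}$ either, because its loops would be $-2\pm i$. Our argument does not give the exact minimum for real zero patterns or for sign patterns.

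\end{document}
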